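\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\title{On the variance of scrambled $(0,m,s)$-nets for monotone functions}
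\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latin hypercube samples and scrambled $(0,m,2)$-nets integrate every function that is monotone in each coordinate with variance no larger than the Monte Carlo method. We show that scrambled $(0,m,s)$-nets have this property in all bases if and only if $(m-1)(s-2)\le 1$. In every dimension $s\ge3$ and every base, it fails once $m$ is large. The variance of a monotone indicator function can come arbitrarily close to $e$ times the Monte Carlo variance, which is Owen's bound for arbitrary square-integrable functions. We also show that for $s\ge3$ the property is incompatible with $L_2$-discrepancy of optimal order, whatever point set is being scrambled.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo methods estimate $\mu=\int_{[0,1)^s}f$ by the average $\hat\mu_n$ of $f$ over $n$ points that are individually uniform and jointly well spread. Their usual benchmark is the Monte Carlo variance $\sigma^2/n$, where $\sigma^2=\int(f-\mu)^2$. For a scrambled $(0,m,s)$-net in base $b$, with $n=b^m$, Owen \cite{Owe95,Owe97} proved that $\Var(\hat\mu_n)=o(1/n)$ for each $f\in L^2$, and that
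\begin{equation}\label{eq:owen}
\Var(\hat\mu_n)\le\Big(\frac b{b-1}\Big)^{s-1}\frac{\sigma^2}{n}.
\end{equation}
The factor in \eqref{eq:owen} is at most $e$ when $b\ge s$.

Neither statement guarantees that the net does as well as Monte Carlo at the sample size actually used. The classical hypothesis for such a guarantee is that $f$ be monotone in each coordinate. McKay, Beckman and Conover \cite{MBC79} proved that it suffices for Latin hypercube sampling, which is the case $m=1$. Lemieux \cite{Lem18} proved that it suffices for $s=2$. For general $m$ and $s$, the guarantee is known for bounded quasi-monotone functions, whose mixed differences of all orders have a common sign \cite{WLD21}, and for indicator functions of boxes \cite{LW22}. To our knowledge, it has remained open whether monotonicity alone is enough when $s\ge3$ and $m\ge2$.

In this paper we settle this question. We phrase it in terms of a ``monotone variance ratio'', defined in Section~\ref{sec:ratio}, and in Section~\ref{sec:revisit} we recall what is needed about pairs of scrambled points. Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:nets}: the guarantee holds in all bases exactly when $(m-1)(s-2)\le1$. So the two known cases are joined by only one more, $(m,s)=(2,3)$. The failure can be as large as possible, since Theorem~\ref{thm:e} shows that monotone indicator functions asymptotically attain \eqref{eq:owen}. On the other hand, Theorem~\ref{thm:large} shows that the guarantee returns when $b$ is very large compared with $m$ and $s$.

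Our starting point is the idea that Lemieux and Wiart \cite{LW22}, building on \cite{WLD21}, used for boxes. The covariance of two scrambled points is a linear function of a \emph{volume vector}. If that vector is a conical combination of simple ones, then the sign of the covariance can be examined at these extreme points by means of counting numbers. In Section~\ref{sec:decomp} we carry this out for monotone functions, where the extreme points correspond to unions of anchored boxes. In contrast with \cite{LW22}, some extreme points have the wrong sign, and Theorem~\ref{thm:criterion} turns a large enough violation into a monotone integrand. This criterion applies to any scrambled point set. In Section~\ref{sec:disc} we use it to show that, for $s\ge3$, every scrambled $(t,s)$-sequence loses the guarantee for all large $n$. Section~\ref{sec:future} lists some remaining questions, and the longer proofs are in the appendix.

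\section{Monotone Variance Ratio}\label{sec:ratio}

We call $f\in L^2((0,1)^s)$ \emph{monotone} if, for each $j$, it is either nonincreasing in $x_j$ throughout the cube or nondecreasing in $x_j$ throughout the cube. Sets of measure zero are ignored, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. For a randomized point set $\tilde P_n$ with $n\ge2$ uniformly distributed points, the \emph{monotone variance ratio} is
\[
\Lambda(\tilde P_n):=\sup\Big\{\frac{n\Var(\hat\mu_n)}{\sigma^2}:\ f\text{ monotone and not constant}\Big\}.
\]
The guarantee discussed above is the inequality $\Lambda(\tilde P_n)\le1$. If $(\bU,\bV)$ is an ordered pair of distinct points chosen at random from $\tilde P_n$, then
\begin{equation}\label{eq:cov}
n\Var(\hat\mu_n)-\sigma^2=(n-1)\Cov(f(\bU),f(\bV)),
\end{equation}
so this inequality is a form of pairwise negative dependence.

Several related conditions have been studied. A sufficient condition for $\Lambda\le1$, based on conditional quadrant dependence, is given in \cite{Lem18}; see also \cite{WGH20}. Hoshino and Takemura \cite{HT00} give a sufficient condition for variance reduction by designs based on orthogonal arrays, and Wiart and Wong \cite{WW21} give one for scrambled nets in terms of Walsh coefficients. Doerr and Gnewuch \cite{DG21} show that scrambled nets can fail a different notion of negative dependence, which involves more than two points.

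\section{Revisiting Volume Vectors and Gain Coefficients}\label{sec:revisit}

We refer to \cite{DP10,Nie92} for $(t,m,s)$-nets and $(t,s)$-sequences. A $(0,m,s)$-net in base $b$ with $m\ge2$ can exist only if $s\le b+1$, and it exists for all $m$ if in addition $b$ is a prime power \cite[Ch.~4]{Nie92}. Statements about a triple $(b,m,s)$ assume that $m\ge 1$ and that such a net exists.

For $\bk\in\N_0^s$, let $|\bk|=\sum_jk_j$, let $u(\bk)$ be the number of nonzero entries, and let $B_\bk=\prod_j[0,b^{-k_j})$. We write $\be_J$ for the indicator vector of $J\subseteq\{1,\dots,s\}$, and $N_r=\binom{r+s-1}{s-1}$ for the number of $\bk$ with $|\bk|=r$. The vector $\bg(\bx,\by)$ records, for each coordinate, the number of initial base $b$ digits that $\bx$ and $\by$ share. Let $D_\bi=\{(\bx,\by):\bg(\bx,\by)=\bi\}$.

As in \cite{WLD21}, the points of a deterministic set $P_n$ are assumed to differ in every coordinate, which is automatic for a $(0,m,s)$-net. A \emph{scrambling} in base $b$ is any randomization that maps each pair of points lying in $D_\bi$ to a pair that is uniform on $D_\bi$. This covers nested uniform scrambling and affine matrix scrambling. The reflection $x_j\mapsto1-x_j$ preserves each $D_\bi$, so \emph{we may and do assume that monotone functions are nonincreasing in every coordinate}.

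Let $\bG=\bg(\bU,\bV)$, and let $\bG^\circ$ be the same vector for two independent uniform points. Then $P(\bG^\circ\ge\bk)=b^{-|\bk|}$. The \emph{counting numbers} of \cite{WLD21} are $(n-1)P(\bG\ge\bk)$, and for a $(0,m,s)$-net they are
\begin{equation}\label{eq:count}
(n-1)P(\bG\ge\bk)=\max(b^{m-|\bk|}-1,0).
\end{equation}
They determine the law of $(\bU,\bV)$, so for such a net we can write $\Lambda(b,m,s)$ for $\Lambda(\tilde P_n)$.

The volume vector of \cite{WLD21,LW22} extends from sets to functions as $V_\bi(f)=\int_{D_\bi}f(\bx)f(\by)\,d\bx\,d\by$. We use its normalized version $H_f(\bi)=V_\bi(f)/\Vol(D_\bi)$, for which
\begin{equation}\label{eq:linear}
\E f(\bU)f(\bV)=\E H_f(\bG),\qquad \mu^2=\E H_f(\bG^\circ).
\end{equation}

We also need three families of operators on $L^2(0,1)$. Let $\Pi_k$ average a function over each elementary interval of length $b^{-k}$. Let $\Delta_0=\Pi_0$, $\Delta_k=\Pi_k-\Pi_{k-1}$ for $k\geq1$, and
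\[
R_i=\Pi_i-\frac{\Delta_{i+1}}{b-1}.
\]
Bold subscripts denote tensor products. The kernel of $\Pi_\bk$ is $b^{|\bk|}\one\{\bg\ge\bk\}$ and that of $R_\bi$ is $\one_{D_\bi}/\Vol(D_\bi)$. Hence $H_f(\bi)=\langle f,R_\bi f\rangle$.

Put $\sigma_{\bl}^2=\|\Delta_{\bl}f\|^2$. Owen \cite{Owe97} showed that for any scrambled point set
\begin{equation}\label{eq:gain}
n\Var(\hat\mu_n)=\sum_{\bl\ne\bz}\Gamma_{\bl}\,\sigma_{\bl}^2,
\end{equation}
where the \emph{gain coefficients} $\Gamma_{\bl}\ge0$ depend only on the counting numbers. For a $(0,m,s)$-net, with $u=u(\bl)$ and $d=\max(|\bl|-m,0)$, they are given by \cite{Owe97,WW21}
\begin{equation}\label{eq:gainnet}
1-\Gamma_{\bl}=\Big(\frac b{b-1}\Big)^{u-1}\sum_{a=d}^{u-1}\binom{u-1}{a}(-b)^{-a}.
\end{equation}
In particular $\Gamma_{\bl}=0$ if $|\bl|\le m$, and $\Gamma_{\bl}=(b/(b-1))^{u-1}$ if $|\bl|=m+1$.

\section{Decomposing monotone functions}\label{sec:decomp}

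The first lemma gives the linear constraints that monotonicity places on the volume vector.

\begin{lemma}\label{lem:mono}
Let $f$ be monotone and $k\ge1$. Let $T$ be either $\Delta_k$ or $R_k-R_{k-1}$, acting on one coordinate, and let $K$ be an operator with bounded non-negative kernel acting on the others. Then $\langle f,(T\otimes K)f\rangle\ge0$. In particular, $H_f(\bi)$ is nondecreasing in $\bi$.
\end{lemma}

\begin{proof}
We first check that $\langle\one_{[0,x)},T\one_{[0,y)}\rangle\ge0$ for $x,y\in[0,1]$. The function $\Delta_k\one_{[0,y)}$ is supported on one elementary interval, where it is nonincreasing with mean zero. So for $T=\Delta_k$ the claim is Chebyshev's integral inequality. For $T=R_k-R_{k-1}$ it is the inequality $bV_k\ge V_{k-1}$ proved in \cite[Sect.~2.3]{WLD21}, where $V_k=\Vol(([0,x)\times[0,y))\cap D_k)$.

Now $T$ is symmetric and annihilates constants. Up to a constant, every nonincreasing function in $L^2(0,1)$ is a limit of conical combinations of the $\one_{[0,x)}$. Hence $\langle\varphi,T\varphi'\rangle\ge0$ for any two such functions. Apply this to two sections of $f$ and integrate against the kernel of $K$.
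\end{proof}

A set $\cU\subseteq\N_0^s$ is an \emph{upper set} if $\bi\in\cU$ and $\bi'\ge\bi$ imply $\bi'\in\cU$. To such a set we attach
\[
A_\cU=\bigcup_{\bk\in\cU}B_\bk=\{\bx:\bg(\bz,\bx)\in\cU\},\qquad
v=\Vol(A_\cU)=P(\bG^\circ\in\cU),\qquad \nu=(n-1)P(\bG\in\cU),
\]
and we let $Z$ be the number of scrambled points in $A_\cU$. Thus $\nu$ is the average number of neighbors that a point has at a position in $\cU$, and $(n-1)v$ is that number under Monte Carlo sampling. The next result shows that the sign of $\nu-(n-1)v$ decides the problem, up to a square-root margin.

\begin{theorem}\label{thm:criterion}
Let $\tilde P_n$ be any scrambled point set.
\begin{enumerate}
\item[(i)] If $\nu\le(n-1)v$ for every upper set, then $\Lambda(\tilde P_n)\le1$.
\item[(ii)] If some upper set has $\nu>(n-1)v$ and
\begin{equation}\label{eq:criterion}
\big(\nu-(n-1)v\big)^2>(n-1)\Big(v(1-v)-\frac{\Var(Z)}n\Big),
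\end{equation}
then $\Lambda(\tilde P_n)>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:mono}, each $\cU_y=\{\bi:H_f(\bi)>y\}$ is an upper set, and we have the conical decomposition
\[
H_f=H_f(\bz)+\int_{H_f(\bz)}^{\infty}\one_{\cU_y}\,dy.
\]
By \eqref{eq:linear}, $\Cov(f(\bU),f(\bV))$ is the integral of $P(\bG\in\cU_y)-P(\bG^\circ\in\cU_y)\le0$.

(ii) Choose an integer $p$ larger than every entry of every possible value of $\bG$, and let $\delta=b^{ps}\one_{[0,b^{-p})^s}$. Then $\int\delta=1$ and $\delta(\bU)\delta(\bV)=0$. If $\delta(\bU)>0$, then $\bg(\bz,\bV)=\bG$. Since $\bU$ is uniform given $\bG$, it follows that $\E\,\delta(\bU)\one_{A_\cU}(\bV)=P(\bG\in\cU)$.

For $\lambda\ge0$ the function $f=\lambda\delta+\one_{A_\cU}$ is monotone, and \eqref{eq:cov} gives
\begin{equation}\label{eq:spike}
n\Var(\hat\mu_n)-\sigma^2=-(n-1)\lambda^2+2\lambda\big(\nu-(n-1)v\big)+\frac{\Var(Z)}n-v(1-v).
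\end{equation}
With $\lambda=\nu/(n-1)-v$, the right side is positive by \eqref{eq:criterion}.
\end{proof}

\section{Monotone variance ratio of scrambled $(0,m,s)$-nets}\label{sec:nets}

We begin with the cases where the guarantee holds. Only the last one is new, but the proofs are short enough to give all three.

\begin{proposition}\label{prop:positive}
If $m=1$, or $s\le2$, or $(m,s)=(2,3)$, then $\Lambda(b,m,s)\le1$.
\end{proposition}

\begin{proof}
If $m=1$ then $\bG=\bz$, and Theorem~\ref{thm:criterion}(i) applies. If $s=1$ then $\Gamma_\ell\le1$ for all $\ell$. If $s=2$, then \eqref{eq:gain} and \eqref{eq:gainnet} give
\[
\sigma^2-n\Var(\hat\mu_n)=\sum_{\ell=1}^m\sigma^2_{(0,\ell)}+\sum_{k=1}^m\langle f,(\Delta_k\otimes R_{m-k})f\rangle,
\]
which is non-negative by Lemma~\ref{lem:mono}.

Let $(m,s)=(2,3)$. Up to permutations, the only $\bl$ with $|\bl|>2$ and $\Gamma_{\bl}\neq1$ are $(2,1,0)$, $(2,1,1)$ and $(1,1,1)$. For these, $1-\Gamma_{\bl}$ equals $-1/(b-1)$, $1/(b-1)^2$ and $-(2b-1)/(b-1)^2$, respectively. Let $W_r$ be the sum of $\sigma_{\bl}^2$ over $\bl\in\{0,1\}^3$ with $|\bl|=r$. Summing over cyclic permutations of the coordinates, we get
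\[
\sigma^2-n\Var(\hat\mu_n)=\sum_{\rm cyc}\langle f,(\Delta_2\otimes R_0\otimes R_0)f\rangle+W_1+W_2-\frac{2b-1}{(b-1)^2}W_3.
\]
By Lemma~\ref{lem:mono} the first sum is non-negative, and so is
\[
\sum_{\rm cyc}\langle f,(\Delta_1\otimes R_0\otimes\Pi_1)f\rangle=W_1+\frac{b-2}{b-1}W_2-\frac3{b-1}W_3 .
\]
Since $3(b-1)\ge2b-1$, the result follows.
\end{proof}

For the negative cases we use the upper set $\cU=\{\bi:|\bi|\ge m-1\}$, so that $A_\cU$ is a hyperbolic cross. By \eqref{eq:count}, no pair has $|\bG|\ge m$, and each point has exactly $b-1$ neighbors at each $\bi$ with $|\bi|=m-1$. Also, $|\bG^\circ|$ has a negative binomial distribution. Hence
\begin{equation}\label{eq:nuv}
\nu=(b-1)N_{m-1},\qquad v=P\big(\mathrm{Bin}(m+s-2,1/b)\ge m-1\big).
\end{equation}

\begin{proposition}\label{prop:negative}
Suppose that $\kappa:=s-2-s/m>0$ and
\begin{equation}\label{eq:smallbase}
b\le1+\tfrac14\kappa^2N_{m-1}.
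\end{equation}
Then there is $c>0$ such that $\Lambda(b,m',s)\ge1+c$ for all $m'\ge m$.
\end{proposition}

\begin{proof}
Note that $\kappa>0$ forces $m\ge2$ and $s\geq 3$. Write $N=N_{m-1}$. The beta integral for the binomial tail and the convexity of $y\mapsto(1-y/b)^{s-1}$ give
\[
nv=bN\int_0^1(m-1)y^{m-2}\Big(1-\frac yb\Big)^{s-1}dy\le bN\Big(\frac1m+\frac{m-1}m\Big(1-\frac1b\Big)^{s-1}\Big).
\]
By Bernoulli's inequality and $s-2\le b-1$,
\[
1-\Big(1-\frac1b\Big)^{s-2}\ge\frac{s-2}{(b-1)+(s-2)}\ge\frac{s-2}{2(b-1)}.
\]
Therefore
\[
\nu-nv\ge\frac Nm\Big((m-1)(b-1)\Big(1-\Big(1-\frac1b\Big)^{s-2}\Big)-1\Big)\ge\frac{\kappa N}2 ,
\]
and \eqref{eq:smallbase} yields $(\nu-nv)^2\ge\nu>nv$. Take $f$ as in \eqref{eq:spike}, now with $\lambda=(\nu-nv)/n$. Subtracting $\mu^2=(\lambda+v)^2$ from both sides of \eqref{eq:spike}, we find
\[
n\Var(\hat\mu_n)-\|f\|^2\ge\frac{(\nu-nv)^2}n-v>0 .
\]
Thus $n\Var(\hat\mu_n)/\|f\|^2=1+c$ with $c>0$.

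It remains to carry this ratio from $m$ to $m+1$. Let $\nu_m(\bi)=(n-1)P(\bG=\bi)$, so that
\[
n\Var(\hat\mu_n)=\|f\|^2-n\mu^2+\sum_\bi\nu_m(\bi)H_f(\bi).
\]
Define $f'(\bx)=f(bx_1,x_2,\dots,x_s)$ for $x_1<1/b$, and $f'(\bx)=0$ otherwise. Since $f\geq0$, the function $f'$ is again non-negative and monotone. We have $H_{f'}(\bi)=0$ if $i_1=0$, and $H_{f'}(\bi+\be_{\{1\}})=H_f(\bi)/b$. By \eqref{eq:count}, $\nu_{m+1}(\bi+\be_{\{1\}})=\nu_m(\bi)$. So replacing $(f,m)$ by $(f',m+1)$ divides each of the three terms above by $b$, and the ratio $1+c$ is unchanged. We conclude by induction, using $\sigma^2\le\|f\|^2$.
\end{proof}

Only finitely many pairs $(m,s)$ are now left, and we can state the main result.

\begin{theorem}\label{thm:main}
The inequality $\Lambda(b,m,s)\le1$ holds for every base $b$ if and only if
\[
(m-1)(s-2)\le1.
\]
Moreover, for each $s\ge3$ and each $b$ there are $m_0$ and $c>0$ such that $\Lambda(b,m,s)\ge1+c$ for all $m\ge m_0$.
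\end{theorem}

\begin{proof}
The ``if'' part is Proposition~\ref{prop:positive}. The last statement follows from Proposition~\ref{prop:negative}, because the right side of \eqref{eq:smallbase} tends to infinity with $m$.

For the ``only if'' part we choose a prime power $b\ge s-1$ for each $s\ge3$. When $m=2$ and $s>4$, condition \eqref{eq:smallbase} reads $b\le1+s(s-4)^2/16$. It holds with $b=8$ for $s=8,9$, and with every $b\le2s$ for $s\ge10$. Since $[s-1,2s]$ contains a power of $2$, Proposition~\ref{prop:negative} covers all $s\ge8$ and $m\ge2$. Condition \eqref{eq:smallbase} also holds for
\[
(b,m,s)=(2,6,3),\ (3,4,4),\ (4,3,5),\ (5,3,6),\ (7,3,7),
\]
which covers these dimensions from the indicated $m$ on. Eight pairs $(m,s)$ remain. For them \eqref{eq:nuv} gives the following values, with the last two columns rounded.
\[
\begin{array}{c|cccc}
(b,m,s)&\nu&v&(\nu-(n-1)v)^2&(n-1)v(1-v)\\\hline
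(2,3,3)&6&11/16&1.41&1.50\\
(2,4,3)&10&1/2&6.25&3.75\\
(2,5,3)&15&11/32&18.87&6.99\\
(3,2,4)&8&65/81&2.50&1.27\\
(3,3,4)&20&131/243&35.80&6.46\\
(4,2,5)&15&1-(3/4)^5&12.67&2.71\\
(5,2,6)&24&1-(4/5)^6&39.58&4.64\\
(7,2,7)&42&1-(6/7)^7&106.42&10.77
\end{array}
\]
In every row $\nu>(n-1)v$, and in all rows but the first \eqref{eq:criterion} follows from $\Var(Z)\ge0$. In the first row $Z$ is an integer with mean $11/2$, so $\Var(Z)\ge1/4$. The right side of \eqref{eq:criterion} is then at most $329/256$, while the left side is $361/256$. Theorem~\ref{thm:criterion}(ii) completes the proof.
\end{proof}

The proof shows that scrambled $(0,m,3)$-nets in base $2$ have the guarantee for $n\le4$ points and for no larger $n$. It also shows that scrambled Faure nets, whose base is the least prime $b\ge s$, lack it for every $m\ge2$ when $s\ge10$. The following small case can be checked without any of the above.

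\begin{example}
Consider a scrambled $(0,2,5)$-net in base $4$ and the monotone function $f=\one_{[0,1/2)^5}-\one_{[1/2,1)^5}$, which has $\mu=0$ and $\sigma^2=1/16$. In each coordinate a point shares its first digit with $3$ others, and no two points share more than one digit in all. So each of the other $15$ points shares exactly one first digit with it. Two points therefore never lie in opposite boxes, and they both lie in a given one of the two boxes with probability $\frac12(\frac16)^4$. Hence $\Cov(f(\bU),f(\bV))=6^{-4}$, and \eqref{eq:cov} gives $n\Var(\hat\mu_n)/\sigma^2=32/27$.
\end{example}

Next we ask how large $\Lambda$ can be. The integrands built so far may exceed the Monte Carlo variance only slightly. A different choice of upper set puts almost all of $\sigma^2$ on the largest gain coefficient. The proof is in the appendix.

\begin{theorem}\label{thm:e}
For $2\le s\le b+1$, there is a finite union $A$ of boxes anchored at the origin such that, for $f=\one_A$ and a scrambled $(0,m,s)$-net in base $b$,
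\[
\frac{n\Var(\hat\mu_n)}{\sigma^2}\ge\Big(\frac b{b-1}\Big)^{s-1}\Big(1-\frac9{\sqrt b}-\frac{s^2}m\Big).
\]
Consequently $\sup\{\Lambda(b,m,s):b\ge s\}=e$, and this supremum is unchanged if only monotone indicator functions are allowed.
\end{theorem}

The last statement follows from \eqref{eq:owen} by taking $s=b$ prime, $m=b^3$ and $b\to\infty$. So the constant $e$ cannot be lowered at all by assuming monotonicity.

Finally, the dependence on $b$ in Theorem~\ref{thm:main} is real, as the next result shows. Its proof is also in the appendix.

\begin{theorem}\label{thm:large}
For each $s$ there is a constant $C_s$ such that $\Lambda(b,m,s)\le1$ whenever $b\ge C_sN_m^6$.
\end{theorem}

For fixed $s\ge3$ and large $m$, the guarantee thus fails for bases up to order $m^{s-1}$ and holds for bases from order $m^{6(s-1)}$ on.

\section{The cost of low discrepancy}\label{sec:disc}

One might hope to recover the guarantee by scrambling some other well-distributed point set. We now show that this is not possible when $s\ge3$. Let $Z(A)$ be the number of scrambled points in $A$, and define the $L_2$-discrepancy by
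\[
n^2L_2^2=\int_{[0,1)^s}\big(Z([\bz,\bx))-n\Vol([\bz,\bx))\big)^2d\bx .
\]
The least possible order of $n^2L_2^2$ is $(\log n)^{s-1}$ \cite{Rot54}, and scrambled $(0,m,s)$-nets attain it in expectation \cite{Hic96}. The guarantee forces the exponent to double, up to a power of $\log\log n$.

\begin{theorem}\label{thm:disc}
For $s\ge3$ and $b\ge2$ there are $c>0$ and $n_0$ with the following property. If $P_n\subset[0,1)^s$ has $n\ge n_0$ points and its scrambling in base $b$ satisfies $\Lambda(\tilde P_n)\le1$, then
\[
6^s\,n^2\,\E L_2^2\ \ge\ \sum_{\bk\in\N_0^s}\Var\big(Z(B_\bk)\big)\ \ge\ c\,\frac{(\log n)^{2s-2}}{(\log\log n)^3}.
\]
\end{theorem}

The proof, given in the appendix, applies Theorem~\ref{thm:criterion} to hyperbolic crosses of many sizes at once.

\begin{corollary}
Fix $s\ge3$, $b$ and $t$. Let $P_n$ be a $(t,m,s)$-net, or the first $n$ points of a $(t,s)$-sequence, in base $b$. Then $\Lambda(\tilde P_n)>1$ for all large $n$. This applies in particular to scrambled Sobol' and Faure sequences.
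\end{corollary}

\begin{proof}
Since it depends only on pairs of points, $\Var(Z(B_\bk))$ equals the average of $(\#(P_n\cap I)-nb^{-|\bk|})^2$ over the elementary intervals $I$ of the same shape as $B_\bk$. Each count is within $b^t$ of $nb^{-|\bk|}$, so this variance is at most $b^{2t}$. If $b^{|\bk|}\ge n$ then each count is at most $b^t$, and the variance is at most $b^tnb^{-|\bk|}$. The sum over $\bk$ is therefore $O((\log n)^s)$. As $s<2s-2$, Theorem~\ref{thm:disc} rules out $\Lambda(\tilde P_n)\le1$.
\end{proof}

\section{Future work}\label{sec:future}

We have determined the pairs $(m,s)$ for which scrambled $(0,m,s)$-nets are never worse than Monte Carlo on monotone functions in any base, as well as the worst ratio outside that range. Three quantitative questions remain. The first is the exact set of bases for which the guarantee holds at given $(m,s)$; we expect its boundary to be closer to \eqref{eq:smallbase} than to Theorem~\ref{thm:large}. The second is the behavior of $\Lambda(b,m,s)$ as $m\to\infty$ for small $b$, such as $b=2$ and $s=3$. The third is whether Theorem~\ref{thm:disc} has an analogue for randomly shifted lattices.

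\section*{Appendix: Proofs and Technical Lemmas}

The proofs below rely on Lemmas~\ref{lem:mobius} to~\ref{lem:norms}, which are stated and proved at the end.

\begin{proof}[Proof of Theorem~\ref{thm:e}]
We may assume $b\ge82$ and $m>s^2$, as otherwise the bound is trivial. Let $M=m+1$ and $q=\lceil\sqrt b\rceil$. We sort the shapes of level $M$ by a congruence of the kind used for Varshamov--Tenengolts codes \cite{VT65}. For a residue $c$ modulo $q$, let
\[
F_c=\Big\{\bi:|\bi|=M,\ \sum_jj\,i_j\equiv c \pmod q\Big\},\qquad \cU_c=F_c\cup\{\bi:|\bi|>M\},
\]
and let $F_c^\circ$ consist of the elements of $F_c$ with no zero entry. Then $\cU_c$ is an upper set, and $A=A_{\cU_c}$ is a finite union of anchored boxes. Put $f=\one_A$.

The set $Y_\bi=\{\bx:\bg(\bz,\bx)=\bi\}$ has volume $y\,b^{M-|\bi|}$, where $y=(1-1/b)^sb^{-M}$. Since $N_{r+1}\le2N_r$ for $r\ge M$,
\begin{equation}\label{eq:vol}
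\sigma^2\le\Vol(A)\le y\Big(|F_c|+\frac{2N_M}{b-2}\Big).
\end{equation}

Fix $\bl\in F_c^\circ$ and let $h(\bx)=\prod_jh_{\ell_j}(x_j)$. Here $h_\ell$ equals $1$ on $[0,b^{-\ell})$, equals $-1/(b-1)$ on $[b^{-\ell},b^{1-\ell})$, and vanishes elsewhere. Then $\Delta_{\bl}h=h$ and $\|h\|^2=b^{-M}(b/(b-1))^s$. In one dimension, $b^\ell\int_{Y_i}h_\ell$ is $0$ for $i<\ell-1$, is $-1$ for $i=\ell-1$, and is $(1-1/b)b^{\ell-i}$ for $i\ge\ell$. Hence the numbers $w_\bi=b^M\int_{Y_\bi}h$ satisfy
\[
\sum_\bi w_\bi\prod_jz_j^{\,i_j-\ell_j}=\prod_j\Psi(z_j),\qquad \Psi(z)=\frac{1-1/z}{1-z/b},\qquad 0<|z_j|<b.
\]
Let $\omega$, $\beta_a$ and $\eta_r$ be as in Lemma~\ref{lem:blaschke}. Setting all $z_j=z$ shows that the $w_\bi$ with $|\bi|=M+a$ add up to $\beta_a$. Setting $z_j=\omega^{rj}z$ and averaging over $r$ shows that those with $\bi\in F_c$ add up to $\frac1q\sum_r\eta_r$. Thus $b^M\langle f,h\rangle=\tau\ge1-3/\sqrt b$ by Lemma~\ref{lem:blaschke}, and
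\[
\sigma_{\bl}^2\ge\frac{\langle f,h\rangle^2}{\|h\|^2}=\tau^2y .
\]
Every $\bl\in F_c^\circ$ has $\Gamma_{\bl}=(b/(b-1))^{s-1}$. So \eqref{eq:gain} and \eqref{eq:vol} give
\[
\frac{n\Var(\hat\mu_n)}{\sigma^2}\ge\Big(\frac b{b-1}\Big)^{s-1}\tau^2\,\frac{|F_c^\circ|}{|F_c|+2N_M/(b-2)} .
\]

It remains to choose $c$. Among the shapes of level $M$, the proportion with a zero entry is at most $s(s-1)/(M+s-1)\le s^2/m$. Summing the numerator and the denominator of the last fraction over $c$, we see that for some $c$ it is at least
\[
\frac{1-s^2/m}{1+2q/(b-2)}\ge\frac{1-s^2/m}{1+3/\sqrt b}.
\]
Multiplying by $\tau^2\ge1-6/\sqrt b$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Implied constants depend only on $s$. Subtract a constant so that $f(\frac12,\dots,\frac12)=0$, write $f=f^+-f^-$, and let $S=\sum_{1\le|\bl|\le m}\sigma_{\bl}^2$. By Lemma~\ref{lem:norms}, $\sigma_{\bl}^2=O(b^{|\bl|-m}S)$ for $|\bl|\ge m$. For such $\bl$, formula \eqref{eq:gainnet} gives $1-\Gamma_{\bl}=b^{m-|\bl|}(c_m(\bl)+O(1/b))$, with $c_m$ as in Lemma~\ref{lem:mobius}, and $\Gamma_{\bl}=1$ when $|\bl|\ge m+s$. Therefore
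\begin{equation}\label{eq:expand}
\sigma^2-n\Var(\hat\mu_n)=\sum_{1\le|\bl|<m}\sigma_{\bl}^2+\sum_{|\bl|\ge m}c_m(\bl)\,b^{m-|\bl|}\sigma_{\bl}^2+O(N_mS/b).
\end{equation}

\emph{Step 1: regrouping the second sum.} Let $\bl^*$ maximize $\sigma_{\bl}^2$ over $|\bl|=m$. Identify a vector $\bi$ with the set of digit positions $\{(j,d):1\le d\le i_j\}$. List all positions in a sequence in which $(j,d)$ precedes $(j,d+1)$ and the $m$ positions of $\bl^*$ come first. If $|\bi|\ge m$, then the first $m$ positions of $\bi$ form a vector $\ba\le\bi$ with $|\ba|=m$.

The vectors $\bi$ that produce a given $\ba$ are those with $\bi\ge\ba$ and $i_j=a_j$ for $j\in J_\ba$. Here $J_\ba$ is the set of $j$ for which $(j,a_j+1)$ precedes some position of $\ba$. Hence
\[
\one\{|\bi|\ge m\}=\sum_{|\ba|=m}\ \sum_{J\subseteq J_\ba}(-1)^{|J|}\one\{\bi\ge\ba+\be_J\}.
\]
By the uniqueness in Lemma~\ref{lem:mobius}, the second sum in \eqref{eq:expand} equals $\sum_{|\ba|=m}X_\ba$, where
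\[
X_\ba=\sum_{J\subseteq J_\ba}(-b)^{-|J|}\sigma^2_{\ba+\be_J}.
\]
Since $J_{\bl^*}=\emptyset$, we have $X_{\bl^*}=\sigma^2_{\bl^*}$.

\emph{Step 2: each $X_\ba$ is at least $-O(b^{-1/3}S)$.} Let $h=\lceil b^{1/3}\rceil$ and $\varepsilon=h/b$. Call a digit \emph{low} if it is less than $h$, \emph{high} if it is at least $b-h$, and \emph{central} otherwise. Let $\chi$ be the indicator function of the set where, for every $j$ with $a_j\ge1$, the $a_j$th digit of $x_j$ is not central. Multiplication by $\chi$ commutes with $\Pi_\bk$ for $\bk\ge\ba$.

First take $J=\emptyset$. The difference $\Delta_\ba f-\Pi_\ba f$ is a signed sum of functions $\Pi_{\ba-\be_I}f$ with $I\ne\emptyset$. Each is independent of one of the digits that define $\chi$, so $\|\chi\Pi_{\ba-\be_I}f\|^2\le2\varepsilon\|\Pi_{\ba-\be_I}f\|^2=O(\varepsilon S)$. Hence
\[
\sigma_\ba^2\ge\|\chi\Delta_\ba f\|^2\ge\|\chi\Pi_\ba f\|^2-O(\sqrt\varepsilon\,S).
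\]

Next take $J\neq\emptyset$ and $\bk=\ba+\be_J$. We have $\sigma_\bk^2=\sum_I(-1)^{|I|}\|\Pi_{\bk-\be_I}f\|^2$, where $I$ runs over subsets of the support of $\bk$. So $\sigma_\bk^2=\|\Pi_\bk f\|^2+O(b^{|J|-1}S)$ by Lemma~\ref{lem:norms}. Fix $j$ with $a_j\ge1$, and let $\bk'$ be $\bk$ with its $j$th entry replaced by $a_j-1$. Where the $a_j$th digit of $x_j$ is central, monotonicity gives $\Pi_\bk f^\pm\le\varepsilon^{-1}\Pi_{\bk'}f^\pm$; compare with the low digits for $f^+$ and with the high digits for $f^-$. The integral of $(\Pi_\bk f^\pm)^2$ over this set is thus at most $\varepsilon^{-1}\|\Pi_{\bk'}f^\pm\|^2=O(b^{|J|-1}S/\varepsilon)$. Summing over $j$, we obtain
\[
b^{-|J|}\sigma_\bk^2=b^{-|J|}\|\chi\Pi_\bk f\|^2+O(S/h).
\]

Together these estimates give $X_\ba\ge\langle f,\chi Tf\rangle-O(b^{-1/3}S)$, where $T=\sum_{J\subseteq J_\ba}(-b)^{-|J|}\Pi_{\ba+\be_J}$. The kernel of $T$ is $b^m\one\{\bg\ge\ba,\ \gamma_j=a_j\text{ for }j\in J_\ba\}$, which lies between $0$ and the kernel of $\Pi_\ba$. Hence
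\[
\langle f,\chi Tf\rangle\ge-2\int\chi\,(\Pi_\ba f^+)(\Pi_\ba f^-).
\]
Fix one $j$ with $a_j\ge1$. Since $(\Pi_\ba f^-)^2$ is nondecreasing, its integral over the set where the $a_j$th digit of $x_j$ is low is at most $\varepsilon\|\Pi_\ba f^-\|^2$. The same holds for $f^+$ and high digits. By the Cauchy--Schwarz inequality the last integral is $O(\sqrt\varepsilon\,S)=O(b^{-1/3}S)$, which completes Step 2.

Finally, $\sum_{1\le|\bl|<m}\sigma_{\bl}^2+\sigma_{\bl^*}^2\ge S/N_m$. So \eqref{eq:expand} is at least $S\big(1/N_m-O(N_mb^{-1/3})\big)$, which is non-negative for $b\ge C_sN_m^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By \eqref{eq:gain}, $\Var(Z(A))=n\sum_{\bl\ne\bz}\Gamma_{\bl}\|\Delta_{\bl}\one_A\|^2$. In one dimension and for $\ell\ge1$,
\[
\int_0^1\|\Delta_\ell\one_{[0,x)}\|^2dx=\frac{b-1}6\,b^{-\ell},\qquad\sum_{k\ge0}\|\Delta_\ell\one_{[0,b^{-k})}\|^2=\frac b{b+1}\,b^{-\ell}.
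\]
For $\ell=0$ the two quantities are $1/3$ and $b^2/(b^2-1)$. In all cases the first is at least one sixth of the second. Taking products over the coordinates proves the first inequality.

For the second, let $\rho_\bk=(n-1)(b^{-|\bk|}-P(\bG\ge\bk))$. Then
\begin{equation}\label{eq:varbox}
\Var(Z(B_\bk))=nb^{-|\bk|}\big(1-b^{-|\bk|}-\rho_\bk\big).
\end{equation}
This gives $\rho_\bk\le1$, and the assumption $\Lambda(\tilde P_n)\le1$ applied to $\one_{B_\bk}$ gives $\rho_\bk\ge0$. So the average $p_r$ of $\rho_\bk$ over $|\bk|=r$ satisfies $0\le p_r\le\min(1,nb^{-r})$. Write $\nabla p_r=p_r-p_{r+1}$. Below, $C$ and the implied constants depend only on $b$ and $s$.

Consider the upper set $\{\bi:|\bi|\ge r\}$, for which $v\le N_rb^{-r}$. By Lemma~\ref{lem:mobius},
\[
(n-1)v-\nu=\sum_\bk c_r(\bk)\rho_\bk=N_r\big(\nabla^{s-1}p_r+O(1/r)\big).
\]
The error term accounts for the $O(r^{s-2})$ contributing vectors with a zero entry, and for $N_{r+a}=N_r(1+O(1/r))$ when $a<s$. Theorem~\ref{thm:criterion}(ii) shows that $\nu-(n-1)v\le\sqrt{nv}$. Hence
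\begin{equation}\label{eq:almostconvex}
\nabla^{s-1}p_r\ge-\sqrt{nb^{-r}/N_r}-C/r .
\end{equation}

Let $L=\log_bn$ and $K=\log_bL$, and let $\varepsilon\in(0,1)$ be a small constant chosen below. Let $r_0$ be the least integer with $nb^{-r_0}\le\varepsilon^2L^{s-1}/K^2$, and let $r_1=\lceil L+K\rceil$. For large $n$ we have $r_0\ge L/2$, and $w=r_1-r_0$ satisfies $2\le w\le sK$. So for $r_0\le r\le r_1$, \eqref{eq:almostconvex} gives
\[
\nabla^{s-1}p_r\ge-\frac{C\varepsilon}K\,b^{-(r-r_0)/2}-\frac CL .
\]
Since $p_r\le1/L$ for $r\ge r_1$, we also have $|\nabla^ap_{r_1}|\le2^a/L$. We now use the identity $\nabla^{a-1}p_r=\nabla^{a-1}p_{r_1}+\sum_{r'=r}^{r_1-1}\nabla^ap_{r'}$ a total of $s-3$ times. This is where $s\ge3$ is needed, and it gives
\[
\nabla^2p_r\ge-\frac{C\varepsilon}K\,b^{-(r-r_0)/2}-\frac{CK^{s-3}}L\qquad(r_0\le r\le r_1).
\]
Summing from $r_0$, we get $\nabla p_r\le\nabla p_{r_0}+\xi$ in this range, where $\xi=C\varepsilon/K+CK^{s-2}/L$. Summing once more,
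\[
p_{r_0}-p_{r_1}\le w\,\nabla p_{r_0}+w\xi .
\]
Fix $\varepsilon$ so small that $w\xi\le1/8$ for large $n$. As $p_{r_1}\le1/8$, either $p_{r_0}<1/2$ or $\nabla p_{r_0}\ge1/(4w)$. In both cases $1-p_r\ge1/(4sK)$ for some $r\in\{r_0,r_0+1\}$.

For this $r$ we have $nb^{-r}\ge b^{-2}\varepsilon^2L^{s-1}/K^2$ and $b^{-r}=o(1/K)$. By \eqref{eq:varbox},
\[
\sum_{|\bk|=r}\Var(Z(B_\bk))=N_r\,nb^{-r}(1-b^{-r}-p_r)\ge c\,\frac{L^{2s-2}}{K^3}.\qedhere
\]
\end{proof}

\subsection*{Technical lemmas}

\begin{lemma}\label{lem:mobius}
For $r\ge1$ there is a unique function $c_r$ on $\N_0^s$ such that $\one\{|\bi|\ge r\}=\sum_{\bk\le\bi}c_r(\bk)$ for all $\bi$. It vanishes for $|\bk|<r$, and otherwise
\[
c_r(\bk)=(-1)^{|\bk|-r}\binom{u(\bk)-1}{|\bk|-r}.
\]
\end{lemma}

\begin{proof}
By M\"obius inversion on $\N_0^s$, the only solution is $c_r(\bk)=\sum_J(-1)^{|J|}\one\{|\bk|-|J|\ge r\}$, where $J$ runs over subsets of the support of $\bk$. Now use $\sum_{a=0}^d(-1)^a\binom ua=(-1)^d\binom{u-1}d$.
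\end{proof}

\begin{lemma}\label{lem:blaschke}
Let $b\ge82$, $s\le b+1$, $q=\lceil\sqrt b\rceil$, $\omega=e^{2\pi\mathrm i/q}$ and $\Psi(z)=(1-1/z)/(1-z/b)$. On $0<|z|<b$, let $\beta_a$ be the Laurent coefficients of $\Psi(z)^s$, and let $\eta_r$ be the constant coefficient of $\prod_{j=1}^s\Psi(\omega^{rj}z)$. Then
\[
\tau:=\sum_{a\ge1}\beta_a+\frac1q\sum_{r=0}^{q-1}\mathrm{Re}\,\eta_r\ \ge\ 1-\frac3{\sqrt b}.
\]
\end{lemma}

\begin{proof}
On the circle $|z|=\sqrt b$ we have
\[
\Psi(\sqrt b\,e^{\mathrm i\theta})=\frac{1-b^{-1/2}e^{-\mathrm i\theta}}{1-b^{-1/2}e^{\mathrm i\theta}}=\exp\Big(2\mathrm i\sum_{a\ge1}\frac{\sin a\theta}{a\,b^{a/2}}\Big).
\]
In particular $|\Psi|=1$ there, so $\sum_a\beta_a^2b^a=1$. Since $\eta_0=\beta_0$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac{\eta_0}q+\sum_{a\ge1}\beta_a\Big|\le\Big(\frac1{q^2}+\frac1{b-1}\Big)^{1/2}.
\]

Let $E(r)=\sum_{j=1}^s\omega^{rj}$. Then $\mathrm{Re}\,\eta_r$ is the mean over $\theta$ of $\cos\Phi_r(\theta)$, where
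\[
\Phi_r(\theta)=2\sum_{a\ge1}\frac{\mathrm{Im}(e^{\mathrm ia\theta}E(ra))}{a\,b^{a/2}} .
\]
From $\cos\Phi\ge1-\Phi^2/2$ and orthogonality we get $\mathrm{Re}\,\eta_r\ge1-\sum_{a\ge1}|E(ra)|^2/(a^2b^a)$.

Let $n_g$ be the number of $j\in\{1,\dots,s\}$ congruent to $g$ modulo $q$. These numbers differ by at most one, so Parseval's identity gives
\[
\frac1q\sum_{r=1}^{q-1}|E(r)|^2=\sum_g(n_g-s/q)^2\le\frac q4.
\]
As $r$ runs from $1$ to $q-1$, the residue of $ra$ takes each nonzero value at most $a$ times and the value $0$ at most $a-1$ times. Hence $\frac1q\sum_{r=1}^{q-1}|E(ra)|^2\le aq/4+(a-1)s^2/q$. Using $(a-1)/a^2\le1/4$, we conclude that
\[
1-\tau\le\frac1q+\Big(\frac1{q^2}+\frac1{b-1}\Big)^{1/2}+\frac q{4(b-1)}+\frac{s^2}{4qb(b-1)} .
\]
For $b\ge82$ the four terms are at most $1$, $1.42$, $0.29$ and $0.26$ times $b^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $f$ be nonincreasing with $f(\frac12,\dots,\frac12)=0$, let $m\geq1$, and let $S=\sum_{1\le|\bl|\le m}\sigma_{\bl}^2$. There is a constant $C$, depending only on $s$, such that for all $\bk$
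\[
\|\Pi_\bk f^\pm\|^2\le C\,b^{\max(|\bk|-m,0)}\,S .
\]
\end{lemma}

\begin{proof}
Replacing $f(\bx)$ by $-f(\one-\bx)$ exchanges $f^+$ and $f^-$, so it suffices to treat $g=f^+$. Suppose first that $|\bk|\le m$. Harris's inequality \cite{Har60} states that two nonincreasing functions of independent variables have non-negative covariance. Applied to $\Pi_\bk f^+$ and $-\Pi_\bk f^-$, it gives $\Var(\Pi_\bk g)\le\Var(\Pi_\bk f)\le S$.

To bound the mean of $g$, let $\theta=\lceil b/2\rceil/b$ and $w=\one_{[\theta,1)}/(1-\theta)\le3$. Since $g$ vanishes on $[\frac12,1)^s$,
\[
\int g=\int g(\bx)\Big(1-\prod_jw(x_j)\Big)d\bx=\sum_j\int g(\bx)(1-w(x_j))\prod_{j'<j}w(x_{j'})\,d\bx .
\]
In the $j$th term the integral over $x_j$ is non-negative, by Chebyshev's inequality. So that term is at most $3^s\int g(\bx)(1-w(x_j))\,d\bx$. As $1-w$ lies in the range of $\Delta_1$ and has norm at most $2$, this is at most $2\cdot3^s\,\Var(\Pi_{\be_{\{j\}}}g)^{1/2}\le2\cdot3^s\sqrt S$. This proves the lemma for $|\bk|\le m$.

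For larger $\bk$, note that $g\ge0$ implies $\Pi_{\bk+\be_{\{j\}}}g\le b\,\Pi_\bk g$ pointwise. Hence $\|\Pi_{\bk+\be_{\{j\}}}g\|^2\le b\|\Pi_\bk g\|^2$, and the claim follows by induction on $|\bk|$.
\end{proof}

\end{document}
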